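# Skeleton+Greedy: Optimal $(1-1/e)$-Approximations for Stochastic Submodular Knapsack with $\varepsilon$ Extra Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the correlated stochastic knapsack problem with a submodular objective, items are tried one at a time. Each trial reveals a random outcome, which determines both what the item costs and what it contributes. The best known approximation of the optimal adaptive policy is $0.1967$, in pseudo-polynomial time. We give a polynomial-time $(1-1/e-\varepsilon)$-approximation that uses a budget larger by a factor $1+\varepsilon$. It allows arbitrary correlation between cost and contribution, mutually exclusive items, and any fixed number of budgets. The constant $1-1/e$ is optimal. The extra budget is also necessary: without it, polynomially many value queries cannot give the ratio $0.6317<1-1/e$. For the exact budget we improve the pseudo-polynomial ratio to $0.212$. Our main tool is a differential inequality that compares continuous greedy on constant-size trees directly with the optimal adaptive policy.

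## 1 Introduction

Budgeted selection often has to be done before the costs are known. The time that a job runs, or that a user spends on a recommendation, is observed only after the choice, and it is correlated with the benefit. When the benefits have diminishing returns, this leads to submodular maximization under a stochastic knapsack constraint. The problem has been studied for recommendation, active learning and scheduling [FKFK19, Par20, YKC+22].

Two special cases are well understood. Without randomness, the best ratio is $1-1/e$ [NW78, Svi04]. For additive objectives, there is a $(1-\varepsilon)$-approximation with $\varepsilon$ extra budget [BGK11, LY13]. When both difficulties are present, the known guarantees for correlated costs are below $1/5$. We show that with $\varepsilon$ extra budget the stochastic problem has the same approximation threshold as the deterministic one. Without extra budget it is strictly harder.

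### 1.1 Preliminaries and our contributions

Each item $i$ has a finite set $\Omega_i$ of *outcomes*. These sets are disjoint, and their union $\Omega$ has size $n$. Trying $i$ produces $\omega\in\Omega_i$ with a given probability $p_\omega$, independently of other items. The outcome has a cost $c(\omega)\in\mathbb Z_{\ge0}^d$, and the budget $B\in\mathbb Z_{>0}^d$ is given in binary. Items are partitioned into *groups*, and at most one item of each group may be tried, once. Groups can model cancellation, with one item for each time limit of a job.

A *policy* chooses each item after seeing the earlier outcomes. Its *load* is the total cost so far. An outcome is collected if the new load is at most $B$ in every coordinate. Otherwise it is lost and the run ends.

The objective $f:2^\Omega\to\mathbb R_{\ge0}$ is monotone and submodular, has $f(\emptyset)=0$, and is given by a value oracle. We write $f(\omega\mid S)=f(S\cup\{\omega\})-f(S)$. The value of a policy is the expectation of $f$ on its collected outcomes, and $\mathsf{OPT}$ is the largest value of a policy with budget $B$. Our guarantees are in expectation over the algorithm's random choices as well.

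This model contains that of Yang et al. [YKC+22], whose objective is a monotone lattice-submodular function of the vector of item rewards. Applying such a function to the coordinatewise maximum of the rewards in $S$ gives a monotone submodular $f(S)$. We do not need their assumption that rewards increase with costs.

**Theorem 1.1 (Skeleton+Greedy).** *For fixed $d$ and $\varepsilon>0$, a randomized polynomial-time algorithm computes a policy whose value with budget $(1+\varepsilon)B$ is at least $(1-1/e-\varepsilon)\mathsf{OPT}$. If the coordinates of $B$ are bounded by a constant, no extra budget is needed.*

The constant $1-1/e$ cannot be improved. For deterministic unit costs, extra budget can be removed at a loss of a factor $1+\varepsilon$, so the lower bound of [NW78] applies. The exponent of our running time grows extremely fast with $1/\varepsilon$, and the algorithm is not meant to be practical.

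Our other two results concern the exact budget with $d=1$.

**Theorem 1.2 (Exact budget).** *A randomized algorithm computes a policy of value at least $0.212\cdot\mathsf{OPT}$ with budget $B$, in time polynomial in $B$ and the input size.*

**Theorem 1.3 (Query lower bound).** *No randomized algorithm achieves $0.6317\cdot\mathsf{OPT}$ with budget $B$ using a number of value queries polynomial in the input size. Queries made while running the policy are counted.*

Since $1-1/e>0.6321$, the extra budget in Theorem 1.1 cannot be removed. We do not determine the best ratio for the exact budget. The hard instances use exponentially large costs, so Theorem 1.3 does not restrict pseudo-polynomial algorithms.

### 1.2 Relationship to previous work

Dean, Goemans and Vondrák [DGV08] initiated the approximation of adaptive policies for stochastic knapsack; see [BT26] for recent work on adaptivity. For additive rewards correlated with costs, Gupta et al. [GKMR11] gave a constant ratio and Ma [Ma18] obtained $1/2-\varepsilon$. The schemes with extra budget [BGK11, LY13] use *block-adaptive* policies, which were extended to other additive dynamic programs in [FLX18].

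For submodular objectives and a fixed number of deterministic budgets, the ratio $1-1/e-\varepsilon$ is due to [KST13]. With random outcomes, the same ratio is known under a cardinality constraint [GK11] and under a matroid constraint [AN16]. Fukunaga et al. [FKFK19] introduced outcome-dependent costs, in a model that forbids any trial that might overflow. The closest work to ours is [YKC+22], which removes this restriction and allows groups. Other models with random costs appear in [Par20, Tan21].

| Reference | Objective | Ratio | Budget | Remarks |
|---|---|---|---|---|
| [LY13] | additive | $1-\varepsilon$ | $(1+\varepsilon)B$ | |
| [FKFK19] | submodular | $0.1106$ | $B$ | no trial may risk overflow |
| [YKC+22] | submodular | $0.1967$ | $B$ | pseudo-polynomial |
| Theorem 1.2 | submodular | $0.212$ | $B$ | pseudo-polynomial |
| Theorem 1.1 | submodular | $1-1/e-\varepsilon$ | $(1+\varepsilon)B$ | polynomial, $d$ budgets |

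### 1.3 Our techniques

For additive objectives, the optimal policy is well approximated by a constant-size tree whose nodes are blocks of items. With a submodular objective, a policy also gains by adapting to which outcomes it has seen. This can be worth a factor $e/(e-1)$ even for unit costs [AN16]. Paying this factor and then optimizing approximately would give only $(1-1/e)^2$.

We avoid the double loss by fixing a constant-size tree together with its transition probabilities, which we call a *skeleton*. The fractional ways to realize a skeleton form a polytope, and we run continuous greedy [CCPV11] over it. We prove that the progress $G$, averaged over a suitable family of skeletons, satisfies $G+G'\ge\mathsf{OPT}-O(\varepsilon)$.

To find this family, we sample in advance all outcomes of the optimal policy that are free and have small marginal value. Between two other outcomes the policy then follows a fixed path, similar to the stems of [GNS17]. We cut these paths into blocks. Each block is labelled by the rounded distribution of the next label, in the spirit of nested distributions [PP12]. The labels form the skeleton.

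Three errors arise. Conditioning on labels biases the sampled outcomes, an interrupted block may list a group that is needed later, and one group may account for much of a transition. We control each by the standard device of discarding an intermediate range of scales.

## 2 Algorithms and analysis

Throughout, $1/\varepsilon\ge10$ is an integer and $O(\varepsilon)$ hides absolute constants. For a vector $y\ge0$, let $R(y)$ contain each element $r$ independently with probability $1-e^{-y_r}$. For the objective $g$ under discussion, put
$$F(y)=\mathbb E\,g(R(y)),\qquad w_r(y)=\mathbb E\,g(r\mid R(y)).$$
Appendix A proves the two standard inequalities for $F$ that we use.

### 2.1 Algorithm Skeleton+Greedy

We work with *bounded instances*; Appendix B reduces Theorem 1.1 to them. In a bounded instance every coordinate of $B$ is at most a constant $K$. A trial at load $\lambda$ with outcome $\omega$ leaves the *record* $(\omega,\lambda)$, even if it overflows. The objective is a monotone submodular function $g$ of the set of records, with values in $[0,1]$ and $g(\emptyset)=0$.

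Our policies may *waste* budget, that is, raise the load without a trial. Let $\mathsf{OPT}_g$ be the best value of a policy that does not waste.

**Definition 2.1 (Skeleton).** A skeleton consists of a set $H$ of *heavy* groups and a rooted tree of depth at least one. The other groups are *light*.

- Each internal node $v$ has a load $\lambda_v\le B$ and a set $H_v\subseteq H$. Both are nondecreasing along paths, and the root has load zero.
- Each internal node has one *pass child* and any number of *exit children*.
- Each child $u$ has a rational probability $q_u>0$, and these sum to one over siblings.

Let $Q_v$ be the total probability of the exit children of $v$, and let $P(v)$ be the product of the probabilities on the path to $v$. The *defect* of the skeleton is $\sum_vP(v)Q_v^2$. Its *size* is the maximum of $|H|$, the number of nodes and the denominators of the $q_u$.

We identify a leaf $\ell$ with the path leading to it. In the next definition, $x_{v,i}$ stands for the probability of trying $i$ at $v$. The variable $s_{v,\omega}$ stands for seeing $\omega$ and staying at $v$, and $b_{u,\omega}$ for seeing $\omega$ and moving to the exit child $u$.

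**Definition 2.2 (Plan).** For a skeleton of depth $L$, put $\kappa=\varepsilon/L^2$. A plan consists of nonnegative numbers $x_{v,i},s_{v,\omega},b_{u,\omega}$ satisfying the following conditions, where $u$ ranges over the exit children of $v$.

- **(P1)** $s_{v,\omega}+\sum_ub_{u,\omega}=p_\omega x_{v,i}$ for $\omega\in\Omega_i$.
- **(P2)** If the group of $i$ is in $H_v$, then $x_{v,i}=0$. If $s_{v,\omega}>0$, then $c(\omega)=0$ and the group of $\omega$ is light. If $b_{u,\omega}>0$ and $u$ is internal, then $\lambda_u=\lambda_v+c(\omega)$ and the group of $\omega$ is light or in $H_u$.
- **(P3)** $\sum_\omega b_{u,\omega}\le q_u$, and each light group contributes at most $\kappa q_u$ to this sum.
- **(P4)** $\sum_{v\in\ell}\sum_{i\in a}x_{v,i}\le1$ for every leaf $\ell$ and light group $a$.

The *leaf vector* $y^\ell$ of a plan is indexed by records. Each edge $(v,u)$ of $\ell$ adds to coordinate $(\omega,\lambda_v)$ the amount $s_{v,\omega}$ if $u$ is the pass child, and $b_{u,\omega}/q_u$ otherwise.

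The plans of a skeleton form a polytope. The leaf vectors are linear in the plan and satisfy $\|y^\ell\|_1\le n+L$. The constant $N$ below comes from Lemma 2.4.

> **Algorithm 1: Skeleton+Greedy.** Let $m=(n+N)^2/\varepsilon$. For every skeleton of size at most $N$:
>
> 1. Start with the zero plan and repeat the following $m$ times.
>    - For the current leaf vectors, estimate every $w_r(y^\ell)$ within $\varepsilon/(n+N)$ by sampling.
>    - By linear programming, find a plan whose leaf vectors $\tilde y^\ell$ maximize the estimate of $\sum_\ell P(\ell)\langle w(y^\ell),\tilde y^\ell\rangle$.
>    - Add $1/m$ times this plan to the current one.
> 2. Convert the final plan to a policy by Lemma 2.3, and estimate its value within $\varepsilon$ by simulation.
>
> Return the policy with the largest estimate.

**Lemma 2.3 (Rounding).** *Every plan yields a policy of value at least $\sum_\ell P(\ell)F(y^\ell)-\mathrm{defect}-3\varepsilon$.*

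**Proof.** The policy is carried out by independent *agents*, which may try an item and may *signal* an exit child.

Each light group has one agent, which draws a uniform point of $[0,1)$. Along each path, lay out the group's numbers $x_{v,i}$ as consecutive intervals in order of depth. They fit by (P4). The agent tries $i$ at $v$ if its point lies in the corresponding interval.

Each internal node $v$ also has $1/\kappa$ agents that act only at $v$. Such an agent tries heavy item $i$ with probability $\kappa x_{v,i}$, signals $u$ without a trial with probability $\kappa(q_u-\sum_\omega b_{u,\omega})$, and otherwise does nothing.

An agent that tries $i$ at $v$ and sees $\omega$ signals $u$ with probability $b_{u,\omega}/(p_\omega x_{v,i})$. With the remaining probability it *stays*. Thus the probabilities of signalling $u$ sum to $q_u$ over all agents, and each is at most $\kappa q_u$.

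At $v$, the policy raises its load to $\lambda_v$ and calls the agents in a fixed order. It follows the first signal, or moves to the pass child if there is none. It stops at a leaf. A heavy trial always signals. Hence (P2) and (P4) ensure that no group is tried twice and that every trial at $v$ has load $\lambda_v$.

For the analysis, draw in advance what each agent would do and see at each node. Fix a leaf $\ell$, and let $U$ be the set of exit children on its path. Each agent acts at no more than one node of $\ell$. Let $\alpha_a$ be the probability that agent $a$ would signal at some node of $\ell$. Then $\alpha_a\le\kappa L$ and $\sum_a\alpha_a=\sum_{v\in\ell}Q_v\le L$, so $\sum_a\alpha_a^2\le\varepsilon$. Using $1-\alpha_a\ge e^{-\alpha_a-\alpha_a^2}$ and $1-Q_v\le e^{-Q_v}$, we get
$$\prod_{u\in U}q_u\prod_a(1-\alpha_a)\ \ge\ P(\ell)\Big(1-\varepsilon-\sum_{v:\ \ell\text{ exits at }v}Q_v\Big).\tag{1}$$

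Let $E_\ell$ be the event that the signals at nodes of $\ell$ consist of exactly one signal for each $u\in U$. On this event the policy follows $\ell$. It obtains the records of the signalling agents and of all agents that stay at nodes where $\ell$ passes.

Consider the following independent random variables. For $u\in U$, the pair $(a_u,r_u)$ equals $(a,r)$ with probability $\Pr[a\text{ signals }u\text{ with record }r]/q_u$, where $r$ may be empty. For each agent $a$, the variable $Z_a$ is distributed as the record, if any, with which $a$ stays at a node where $\ell$ passes.

Conditioning an agent on not signalling only increases the probability of each such record. Summing over the possible signalling agents therefore shows that $\mathbb E[g\cdot1_{E_\ell}]$ is at least the left side of (1) times
$$\mathbb E\Big[1[\text{the }a_u\text{ are distinct}]\cdot g\big(\{r_u\}_{u\in U}\cup\{Z_a:a\ne a_u\text{ for all }u\}\big)\Big].\tag{2}$$

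The $a_u$ fail to be distinct with probability at most $L^2\kappa=\varepsilon$. Each $Z_a$ is omitted with probability at most $L\kappa\le\varepsilon$, independently of the $Z$'s. By submodularity, the omissions cost at most the sum of $g(Z_a\mid\{Z_{a'}:a'<a\})$ over the omitted agents, which has expectation at most $\varepsilon$. Proposition A.1 now shows that (2) is at least $F(y^\ell)-2\varepsilon$.

Finally, sum over the disjoint events $E_\ell$. Since (2) is at most one, the last term of (1) costs at most $\sum_vP(v)Q_v^2$ in total. $\square$

### 2.2 The skeleton inequality

**Lemma 2.4 (Skeleton inequality).** *There is a computable $N=N(\varepsilon,K,d)$ such that every bounded instance has skeletons $T_\sigma$ of size at most $N$, weights $\rho_\sigma\ge0$ of sum at most one, and a plan for each $T_\sigma$ with leaf vectors $y_*^\ell$, with the following properties.*

1. *The weighted sum of the defects is $O(\varepsilon)$.*
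2. *For every choice of vectors $y^\ell\ge0$, one for each leaf of each $T_\sigma$,*
$$\sum_\sigma\rho_\sigma\sum_{\ell\in T_\sigma}P(\ell)\Big(F(y^\ell)+\langle w(y^\ell),y_*^\ell\rangle\Big)\ \ge\ \mathsf{OPT}_g-O(\varepsilon).\tag{3}$$

**Proof.** Fix a deterministic policy that attains $\mathsf{OPT}_g$ without waste and makes at least one trial, and view it as a decision tree. We write $z$ for nodes of this tree and $u,v,\ell$ for nodes of skeletons.

Let $\lambda_z$ be the load at $z$ and $O_z$ the set of earlier records. The *share* of outcome $\omega$ at $z$ is $\Delta(z,\omega)=g((\omega,\lambda_z)\mid O_z)$. The shares along a run sum to its value, which is at most one.

We will choose thresholds $\delta,\eta,\gamma\in(0,1]$. They determine
$$D=dK+1+\lceil1/\delta\rceil,\quad M=D+\frac{2D}\eta,\quad S=M+\frac M\gamma,\quad\theta=\frac\varepsilon S,\quad L=\Big\lceil\frac{S/\theta+2S+1}\varepsilon\Big\rceil.$$
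They also determine a number $\mu\in(0,1]$, defined in Step 4, which does not otherwise depend on the instance. Put $\nu(\delta,\eta,\gamma)=(\varepsilon\mu/L)^2$. This is smaller than each of $\delta,\eta,\gamma$.

**Step 1: Sampling outcomes in advance.** An outcome $\omega$ is *critical* at $z$ if $c(\omega)\ne0$ or $\Delta(z,\omega)>\delta$. A run has at most $D$ critical outcomes. The *hazard* $h(z)$ is the probability of a critical outcome at $z$. The hazards of the visited nodes therefore have expected sum at most $D$.

The *seed* $\xi$ assigns to each internal $z$ with $h(z)<1$ an independent outcome $\xi(z)$, drawn conditionally on not being critical. The *spine* of $z$ is the path $z=z_0,z_1,\dots$ that follows $\xi$ for as long as it is defined. If group $a$ is tried at $z_j$ with $j\ge1$, put
$$\operatorname{dist}(z,a)=h(z_0)+\dots+h(z_{j-1}).$$
Otherwise put $\operatorname{dist}(z,a)=\infty$.

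Given $\xi$, generate a run as follows. At $z$, each critical outcome $\omega$ occurs with probability $p_\omega$, and otherwise the outcome is $\xi(z)$. The exception is a fixed set of *solo* nodes, specified in Step 3, where the outcome is drawn afresh.

Reveal the run one trial at a time, and after a critical outcome at $z$ reveal the spine of $z$. This spine depends only on the unused value $\xi(z)$ and on a subtree that the run does not enter. Consequently:

**(R)** Given everything revealed earlier, each outcome has its original distribution. The law of the revealed process does not depend on which nodes are solo.

**Step 2: Choosing the thresholds.** Call a trial *marked* if its outcome is critical or its node has hazard above $\eta/2$. Let $m_a$ be the probability that group $a$ has a marked trial. Then $\sum_am_a\le M$.

Define three decreasing lists, none of which depends on the instance.

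- Given $\delta,\eta$, let $\gamma_0=1$ and $\gamma_{j+1}=\nu(\delta,\eta,\gamma_j)$ for $0\le j<1/\varepsilon$.
- Given $\delta$, let $\eta_0=\varepsilon/D$, and let $\eta_{j+1}$ be the last term of the $\gamma$-list for $(\delta,\eta_j)$, for $0\le j<D/\varepsilon$.
- Let $\delta_0=1$, and let $\delta_{j+1}$ be the last term of the $\eta$-list for $\delta_j$, for $0\le j<1/\varepsilon$.

Choose consecutive terms $\delta>\delta'$, then $\eta>\eta'$, then $\gamma>\gamma'$, so that each of the following sets of trials has expected total share at most $\varepsilon$:

- **(a)** trials with share in $(\delta',\delta]$;
- **(b)** trials of a group $a$ with $\operatorname{dist}(z,a)\in(\eta',\eta]$ for some earlier node $z$ of the run whose outcome was critical;
- **(c)** trials of a group $a$ with $m_a\in(\gamma',\gamma]$.

These choices exist by averaging. A trial belongs to (a) or (c) for at most one pair of consecutive terms of the respective list, and to (b) for at most $D$ pairs. By construction,
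$$\eta\le\varepsilon/D\qquad\text{and}\qquad\delta'\le\eta'\le\gamma'=(\varepsilon\mu/L)^2.\tag{4}$$

Call the trials in (b) and (c), and their nodes, *ghosts*. Whether a node is a ghost is determined by the node and $\xi$. In the revealed process it is known before the trial. Let $H=\{a:m_a>\gamma\}$, so that $|H|\le M/\gamma$.

**Step 3: Blocks.** An internal node is solo if its hazard exceeds $\eta/2$ or its group is in $H$. The expected number of solo trials is at most $S$. We divide the run into blocks. A block starting at $z$ has one of two forms.

- If $z$ is solo, the block is an *attempt*. With probability $\theta$ the trial is made and the block *exits*. Otherwise the block *passes*, and the next block starts at $z$ again.
- Otherwise the block is a *batch*. It *lists* the longest initial segment of the spine of $z$ that consists of internal non-solo nodes and has total hazard at most $\eta$. These trials are made in order. The block exits at the first critical outcome, and passes if there is none.

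The trial that causes an exit is an *exit trial*. The expected number of attempts is at most $S/\theta$. At most $D$ batches exit. A batch that passes is followed by a solo node or a leaf, or else has total hazard above $\eta/2$. The expected number of blocks is thus at most
$$S/\theta+D+(S+1)+2D/\eta\le\varepsilon L.$$
So the run has more than $L$ blocks with probability at most $\varepsilon$.

**Step 4: The skeletons.** Fix $\xi$. We define the *type* of $(z,t)$, the situation where $t$ blocks have ended and the run is at $z$, by backward induction on $t$. If $t=L$ or $z$ is a leaf, the type is $\bot$. Otherwise it consists of:

- $\lambda_z$ and the set of heavy groups tried before $z$;
- the type reached by a pass, and the probability of a pass;
- for each type $\tau\ne\bot$, the probability of an exit that leads to type $\tau$.

All these probabilities are rounded down to multiples of $\zeta_t=\varepsilon/(LN_{t+1})$, where
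$$N_L=1,\qquad N_t=1+(K+1)^d\,2^{\lceil M/\gamma\rceil}N_{t+1}(1+1/\zeta_t)^{N_{t+1}}.$$
By induction, at most $N_t$ types occur at time $t$, over all seeds.

Each type $\sigma$ at time zero unfolds into a skeleton $T_\sigma$ of depth at most $L$, with leaves of type $\bot$. The probability left over at a node goes to an exit child of type $\bot$. Children of probability zero are omitted.

The run induces a *walk* in $T_\sigma$, where $\sigma=\sigma(\xi)$ is the type of the root. After each block the walk moves to the corresponding child. When the probability of that move was rounded down, an independent coin *diverts* the excess to the exit child of type $\bot$. The run itself continues regardless. A diversion occurs with probability at most $\varepsilon/L$ per step, and so at most $\varepsilon$ overall.

The transition probabilities of the walk are now exactly the $q_u$, whatever the seed and the past. Hence:

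**(★)** If $X$ is determined by $\xi$ and the history up to the walk's arrival at $v$, then $\mathbb E[X\mid\ell]=\mathbb E[X\mid v]$ for every leaf $\ell$ in the subtree of $v$.

Here conditioning on a node means that the walk visits it.

Let $\rho_\sigma$ be the probability of root type $\sigma$. Retain only the types with $\rho_\sigma\ge\varepsilon/N_0$, which discards probability at most $\varepsilon$. Each node of a retained skeleton is visited with probability at least
$$\mu=\frac\varepsilon{N_0}\prod_{t<L}\zeta_t.$$
So the retained skeletons have at most $1/\mu$ leaves in total. The lists in Step 2 are finite, so the sizes are bounded by a computable $N(\varepsilon,K,d)$.

To bound the defects, let $\bar Q$ be the exit probability of a block given the seed and the past. Then $Q_v\le\bar Q+\varepsilon/L$. Batches have $\bar Q\le\eta$ and exit at most $D$ times. Attempts have $\bar Q=\theta$ and exit at most $S$ times in expectation. The weighted sum of the defects is therefore at most $2\eta D+2\theta S+2\varepsilon^2/L=O(\varepsilon)$.

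**Step 5: The plans.** Conditionally on $v$, let $x_{v,i}$ be the probability that the block at $v$ makes a non-ghost trial of $i$. Let $b_{u,\omega}$ be the conditional probability that it has a non-ghost exit trial with outcome $\omega$ and the walk moves to $u$. Define $s_{v,\omega}$ by (P1).

Then $s_{v,\omega}$ equals $p_\omega$ times the probability that the block is a batch and reaches a non-ghost node at which $\omega$ is a noncritical outcome. In particular $s_{v,\omega}\ge0$. A listed node is reached with probability at least $1-\eta$, so
$$s_{v,\omega}\ge(1-\eta)\,p_\omega\Pr[\text{a non-ghost node with noncritical outcome }\omega\text{ is listed at }v\mid v].\tag{5}$$
In this event $\omega$ is any possible noncritical outcome of the node, and need not be the one chosen by $\xi$.

Condition (P2) and the first part of (P3) follow from the definitions. Now fix a light group $a$. If $m_a>\gamma'$, all its trials are ghosts and it contributes nothing. Otherwise, its exit trials are marked, so its contribution to $\sum_\omega b_{u,\omega}/q_u$ is at most $\gamma'/\mu\le\varepsilon/L^2$. This proves (P3). It also shows that attempts contribute at most $\varepsilon$ to the sum in (P4).

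For the contribution of batches, fix $\ell$. Let $I_v$ indicate that the block at $v$ lists a non-ghost node of group $a$. Let $C_u$ indicate that the walk entered the exit child $u$ by a batch exit at a node $z$ with $\operatorname{dist}(z,a)\le\eta'$.

Suppose that $I_v=1$ and $I_{v'}=1$ for a later node $v'$ of the walk. Then $a$ was not tried at $v$, so that batch exited at a node $z$ before reaching $a$. Thus $\operatorname{dist}(z,a)\le\eta$. The node listed at $v'$ is not a ghost, so in fact $\operatorname{dist}(z,a)\le\eta'$. Along $\ell$ we therefore have
$$\sum_vI_v\le1+\sum_uC_u.$$

In any batch, the nodes with $\operatorname{dist}(z,a)\le\eta'$ have total hazard at most $\eta'$. By (★),
$$\mathbb E[C_u\mid\ell]=\mathbb E[C_u\mid u]\le\eta'/q_u\le\eta'/\mu\le\varepsilon/L.$$
By (★) again, batches contribute to (P4) at most
$$\sum_{v\in\ell}\mathbb E[I_v\mid v]=\mathbb E\Big[\sum_{v\in\ell}I_v\ \Big|\ \ell\Big]\le1+\varepsilon.$$
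Dividing $x,s,b$ by $1+2\varepsilon$ thus gives a plan. Let $y_*^\ell$ be its leaf vectors. Below, $s$ and $b$ denote the values before this division.

**Step 6: The inequality.** Fix the vectors $y^\ell$ and write $w^\ell=w(y^\ell)$. With probability at least $1-3\varepsilon$, the root type is retained, no diversion occurs, and the run has at most $L$ blocks. Since $g\le1$, the other runs contribute at most $3\varepsilon$ to $\mathsf{OPT}_g$, and we ignore them.

Let the run have records $r_1,r_2,\dots$ with shares $\Delta_1,\Delta_2,\dots$, and let the walk end at $\ell$. For every set $R$, monotonicity and submodularity give
$$g(\{r_1,r_2,\dots\})\le g(R)+\sum_j\min\{\Delta_j,\,g(r_j\mid R)\}.$$
Averaging over an independent $R=R(y^\ell)$ gives
$$g(\{r_1,r_2,\dots\})\le F(y^\ell)+\sum_j\min\{\Delta_j,\,w^\ell_{r_j}\}.\tag{6}$$
We bound the expectation of the last sum over four classes of trials. Write $\Pr[\ell]=\rho_\sigma P(\ell)$.

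*Trials in (a), (b) or (c).* These contribute at most $3\varepsilon$.

*Non-exit trials in batches that exit.* Given the seed and the start of a batch, the shares of its sampled outcomes are fixed. The batch exits with probability at most $\eta$, and otherwise earns all these shares. This class therefore contributes at most $\eta/(1-\eta)\le2\varepsilon$.

*Non-ghost exit trials.* By (★) at the exit children, these contribute at most
$$\sum_\ell\Pr[\ell]\sum_{(v,u)\text{ exit edge of }\ell}\ \sum_\omega\frac{b_{u,\omega}}{q_u}\,w^\ell_{(\omega,\lambda_v)}.\tag{7}$$

*The remaining trials.* These are non-ghost trials of share at most $\delta'$ in batches that pass. Their outcomes may be biased by conditioning on $\ell$, so we compare them with their expectations before conditioning.

For a fixed leaf $\ell$, put
$$\phi(z,\omega)=1[\omega\text{ is noncritical at }z]\cdot\min\{\Delta(z,\omega),\ \delta',\ w^\ell_{(\omega,\lambda_z)}\}.$$
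On every run, wherever its walk ends, select the non-ghost trials in the $t$-th block whenever that block is a batch and the $t$-th edge of $\ell$ is a pass. Let $X_\ell$ be the sum of $\phi(z,\omega)$ over the selected trials. Let $A_\ell$ be the sum of $\sum_\omega p_\omega\phi(z,\omega)$ over their nodes.

Add the coins of the attempts to the revealed process. Whether a trial is selected is then known before its outcome. By (R), $X_\ell-A_\ell$ is a sum of martingale differences, so
$$\mathbb E(X_\ell-A_\ell)^2\le\mathbb E\sum\phi^2\le\delta'\,\mathbb E\sum_j\Delta_j\le\delta'.$$
Let $1_\ell$ indicate that the walk ends at $\ell$. There are at most $1/\mu$ leaves, so by (4) this class contributes at most
$$\sum_\ell\mathbb E[X_\ell1_\ell]\le\sum_\ell\mathbb E[A_\ell1_\ell]+\frac{\sqrt{\delta'}}\mu\le\sum_\ell\mathbb E[A_\ell1_\ell]+\varepsilon.$$

When the walk ends at $\ell$, the selected nodes are the non-ghost nodes listed at those $v$ where $\ell$ passes. The list at $v$ is determined by the seed and the history up to $v$. So (★) and (5) give
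$$\mathbb E[A_\ell\mid\ell]\le\frac1{1-\eta}\sum_{v:\ \ell\text{ passes at }v}\ \sum_\omega s_{v,\omega}\,w^\ell_{(\omega,\lambda_v)}.\tag{8}$$

Combining (6), (7) and (8),
$$\mathsf{OPT}_g-9\varepsilon\le\sum_\ell\Pr[\ell]\Big(F(y^\ell)+\frac{1+2\varepsilon}{1-\eta}\langle w^\ell,y_*^\ell\rangle\Big).$$
Dividing by $(1+2\varepsilon)/(1-\eta)=1+O(\varepsilon)$ and using $\mathsf{OPT}_g\le1$ proves (3). $\square$

**Theorem 2.5.** *For fixed $\varepsilon,K,d$, Algorithm 1 runs in polynomial time on bounded instances and returns a policy of value at least $(1-1/e)\mathsf{OPT}_g-O(\varepsilon)$.*

**Proof.** There are $O(n^N)$ skeletons of size at most $N$. Since $g$ is bounded, polynomially many samples make all estimates accurate with probability $1-\varepsilon$. Assume that they are. Each final plan is an average of $m$ plans, so it is feasible.

Take the skeletons and weights of Lemma 2.4. Let $G_k=\sum_\sigma\rho_\sigma\sum_\ell P(\ell)F(y^\ell)$, where $y^\ell$ are the algorithm's vectors after $k$ iterations on each skeleton. The plan from the lemma is feasible for the linear program. The estimates lose at most $2\varepsilon$ in its objective, and Proposition A.2 loses at most $(n+N)^2/m=\varepsilon$ more. By (3),
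$$G_k+m(G_{k+1}-G_k)\ge\mathsf{OPT}_g-O(\varepsilon).$$
As $G_0=0$, induction gives $G_m\ge(1-(1-1/m)^m)\mathsf{OPT}_g-O(\varepsilon)$. By Lemma 2.3 and the bound on the defects, one of these skeletons yields a policy of value at least $G_m-O(\varepsilon)$. $\square$

Theorem 1.1 follows from Theorem 2.5 by Lemmas B.1 and B.2.

### 2.3 Algorithm for the exact budget

We use a time-indexed relaxation and simulation-based attenuation, following Ma [Ma18]. We sum marginal gains backward in time, so the rounding need not be a monotone contention resolution scheme as in [YKC+22].

**Proof of Theorem 1.2.** Let $c_i$ be the random cost of item $i$. Let $\mathcal P$ be the set of vectors $x_{i,t}\ge0$, $t\in\{0,\dots,B\}$, such that
$$\sum_{i\in a}\sum_tx_{i,t}\le1\ \text{ for all groups }a,\qquad\sum_i\sum_{t'\le t}x_{i,t'}\Pr[t'+c_i>t]\le1\ \text{ for all }t.$$
For $\omega\in\Omega_i$, put $y_\omega(x)=p_\omega\sum_{t\le B-c(\omega)}x_{i,t}$.

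Let $x^*_{i,t}$ be the probability that an optimal policy tries $i$ at load $t$. At most one trial takes the load above $t$, so $x^*\in\mathcal P$. The policy collects $\omega$ with probability $y_\omega(x^*)$. With $F$ and $w$ defined from $f$, submodularity gives
$$F(y)+\langle w(y),y(x^*)\rangle\ge\mathsf{OPT}\quad\text{for all }y\ge0.$$

Run continuous greedy over $\mathcal P$ up to time $\beta=0.86$, with steps of length at most $\varepsilon/n$. It suffices to estimate $w_\omega$ within $\varepsilon f(\{\omega\})/n$, since $\sum_\omega y_\omega(x)f(\{\omega\})\le n\cdot\mathsf{OPT}$ on $\mathcal P$. As in Theorem 2.5, we obtain $x\in\beta\mathcal P$ with $F(y(x))\ge(1-e^{-\beta}-O(\varepsilon))\mathsf{OPT}$.

Scan the pairs $(i,t)$ in order of $t$. Each pair is *active* independently with probability $x_{i,t}$. It is *available* if its group is unused and the load is at most $t$. Put $\alpha=1/(1+2\beta)$, and *admit* an available pair with probability $\alpha/\Pr[\text{it is available}]$. If a pair is admitted and active, raise the load to $t$ and try $i$.

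By induction, each pair is admitted with probability $\alpha$. Indeed, given this for earlier pairs, each of the two causes of unavailability has probability at most $\alpha\beta$. So the current pair is available with probability at least $1-2\alpha\beta=\alpha$.

Give each pair its own independent outcome. This does not change the law of the run, since no item is tried twice. Let $Z_j$ be the outcome of the $j$-th pair if the pair is active and the outcome fits at its load $t$, and let $Z_j$ be empty otherwise. By submodularity, the collected value is at least
$$\sum_j1[j\text{ is admitted}]\cdot f(Z_j\mid\{Z_k:k>j\}).$$
Admission of $j$ is independent of $(Z_k)_{k\ge j}$. So the expectation is $\alpha\,\mathbb Ef(\{Z_k\}_k)$, which is at least $\alpha F(y(x))$ by Proposition A.1.

To implement this, estimate the availability probabilities in order by simulation, within $\varepsilon$, and use each estimate plus $\varepsilon$ as the denominator. The admission probabilities then lie in $[\alpha-O(\varepsilon),\alpha]$, and the same argument applies. Finally, $(1-e^{-0.86})/2.72>0.21207$. $\square$

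### 2.4 Query lower bound

A rare outcome of cost close to $B$ pays off only if its item is tried early. We use this to reward solutions that concentrate on few bins, while the rest of the objective penalizes them unless they find the hidden bins. Each bin sets one big item against many small ones, as in tight examples for knapsack contention resolution (see [GP26]). Within a bin we hide elements in the manner of [NW78]. To hide the bins we use the following result.

**Lemma 2.6 ([Von13, Lemma 3.2], applied to $\min\{|S|,1\}$ on six elements).** *For every $\tau>0$ there are $\tau'>0$ and $\Phi:[0,1]^6\to\mathbb R$ such that:*

- *the partial derivatives of $\Phi$ are nonnegative and nonincreasing in every coordinate;*
- *$|\Phi(z)-1+\prod_j(1-z_j)|\le\tau$;*
- *$\Phi(z)=\Phi(\bar z,\dots,\bar z)$ whenever all $z_j$ are within $\tau'$ of their mean $\bar z$.*

**Proof of Theorem 1.3.** Fix $\alpha=1/150$ and a small $\tau>0$, and let $m\to\infty$. There are $6m$ bins, partitioned uniformly at random into six classes of $m$ bins. Each bin has one *big* element and $m^2$ *small* elements. A uniformly random set of $m$ small elements in each bin is *good*.

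*The hidden function.* Suppose that a set $S$ has $mx_k$ small elements in bin $k$, of which $ma_k$ are good. Let $\varphi(a)=e^{-a}$ for $a\le\tau$ and $\varphi(a)=e^{-\tau}(1-a+\tau)$ for $\tau\le a\le1$. Put
$$u_k=\min\{1-\tau,\ 1-\varphi(a_k)e^{-(x_k-a_k)}\},\qquad f_0(S)=\Phi(z)-\Phi(0),$$
where $z_j$ is the mean of $u_k$ over class $j$. Since $\varphi$ is nonnegative, decreasing and convex, $u_k$ is monotone and submodular. Adding an element increases one coordinate of $z$, by an amount that is nonincreasing in $S$. Hence $f_0$ is monotone and submodular.

Let $\bar u$ be the mean of $\min\{1-\tau,1-e^{-x_k}\}$ over all bins, and put $\bar f(S)=\Phi(\bar u,\dots,\bar u)-\Phi(0)$. This function does not depend on the random choices.

For each fixed $S$, we have $f_0(S)=\bar f(S)$ with probability $1-e^{-\Omega(m)}$. Indeed, if $x_k\ge1+\ln(1/\tau)$, both minima equal $1-\tau$. Otherwise $a_k\le\tau$ with probability $1-e^{-\Omega(m)}$, and the minima agree again. Hoeffding's inequality for sampling without replacement then puts all class means within $\tau'$ of $\bar u$.

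*The instance.* There are $m^2$ groups, each containing one item for every small element. Each big element is an item in a group of its own. Let $B=m^{12m+2}$. The items of bin $k\in\{1,\dots,6m\}$ have the following parameters.

| Item | Normal cost | Deadline | Bonus |
|---|---|---|---|
| small | $m^{2k}$ | $m^{2k+1}-1$ | $\alpha/m^2$ |
| big | $m^{2k+1}$ | $m^{2k}-1$ | $\alpha/(6m)$ |

With probability $p=m^{-3}$ an item has its *rare* outcome, whose cost is $B$ minus the deadline. Otherwise it has its normal outcome. The objective is $f_0$ of the small elements represented among the outcomes, plus $\text{bonus}/p$ for each rare outcome.

A rare outcome fits exactly when its trial is *on time*, meaning that the load is at most the deadline. Rare costs exceed $B/2$, so only the first rare outcome can fit. A run has $O(m^2)$ trials, so it sees a rare outcome with probability $o(1)$.

*The optimum.* Go through the bins in increasing order. Try the good elements in bins of the first class, and the big element in all other bins. While outcomes are normal, every trial is on time and fits, and the run ends with $z=(1-\tau,0,\dots,0)$. Hence
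$$\mathsf{OPT}\ge1+\tfrac{11}6\alpha-O(\tau)-o(1).$$

*Any algorithm.* Fix the algorithm's coins, and run it with $\bar f$ in place of $f_0$ and with all outcomes normal. This gives fixed sequences of queries and trials. With probability $1-o(1)$, the functions $f_0$ and $\bar f$ agree on these queries and on the set $S$ of small elements tried. In that case the true policy follows the same sequence until its first rare outcome. Its value is then at most $\bar f(S)+o(1)$ plus the bonuses of the on-time trials. Every policy has value $O(1)$, so the other case contributes $o(1)$.

Now let $mx_k$ count the small trials in bin $k$, with multiplicity, and let $\operatorname{avg}$ denote the mean over bins. Then $\operatorname{avg}x_k\le1/6$, so $\rho=\operatorname{avg}(6x_k-1)^+$ lies in $[0,1]$. A big and a small trial of the same bin cannot both be on time. The bonuses therefore total at most
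$$\alpha\operatorname{avg}\max\{1,6x_k\}=\alpha(1+\rho).$$

The function $\chi(t)=e^{-t}-1+t$ is convex and nonnegative, and $\chi(t)\ge t^2/3$ on $[0,1]$. Using $\chi(t)\ge\chi(t^+)$ and Jensen's inequality,
$$\operatorname{avg}e^{-x_k}\ge e^{-1/6}\big(1+\operatorname{avg}\chi(x_k-\tfrac16)\big)\ge e^{-1/6}\big(1+\chi(\rho/6)\big).$$
Thus
$$\bar f(S)\le1-(\operatorname{avg}e^{-x_k})^6+2\tau\le1-\frac1e-\frac{\rho^2}{18e}+2\tau.$$
Since $\alpha\rho-\rho^2/(18e)\le4.5e\alpha^2$, the ratio is at most
$$\frac{1-1/e+\alpha+4.5e\alpha^2}{1+11\alpha/6}+O(\tau)+o(1).$$
The fraction is less than $0.63162$, which proves the theorem for small $\tau$. $\square$

## A Standard rounding and greedy inequalities

Both facts below are standard in the analysis of continuous greedy; compare [CCPV11, AN16].

**Proposition A.1.** *Let $Z_1,Z_2,\dots$ be finitely many independent random sets of size at most one, and let $y_r=\sum_j\Pr[r\in Z_j]$. Then $\mathbb E\,g(\bigcup_jZ_j)\ge F(y)$.*

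**Proof.** Let $y^j_r=\Pr[r\in Z_j]$. The set $R(y)$ is distributed as a union of independent sets $R(y^j)$. For every fixed $A$, submodularity gives
$$\mathbb E\,g(A\cup R(y^j))\le g(A)+\sum_ry^j_r\,g(r\mid A)=\mathbb E\,g(A\cup Z_j).$$
Replace $R(y^j)$ by $Z_j$ for one $j$ at a time. $\square$

**Proposition A.2.** *For $y,y'\ge0$, we have $F(y+y')-F(y)\ge e^{-\|y'\|_1}\langle w(y),y'\rangle$.*

**Proof.** The set $R(y+y')$ is distributed as the union of independent sets $R(y)$ and $R(y')$. The second equals $\{r\}$ with probability at least $y'_re^{-\|y'\|_1}$. In all other cases the gain is nonnegative. $\square$

## B Omitted proofs

**Lemma B.1.** *If the coordinates of $B$ are at most a constant $K$, a policy of value $(1-1/e-O(\varepsilon))\mathsf{OPT}$ with budget $B$ can be computed in polynomial time.*

**Proof.** Waste does not help with the objective $f$, since a policy can pretend to have wasted. Let $v_0$ be the best value of a policy that makes one trial. Then $v_0\le\mathsf{OPT}\le nv_0$.

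The value of any policy can be estimated within $\varepsilon v_0$ from polynomially many simulations. To do so, sum the conditional expected gains of the trials along a run; this sum is unbiased and lies in $[0,nv_0]$. We may therefore try $O(\log n)$ scalings of $f$, keep the best result, and assume $1/2\le\mathsf{OPT}\le1$.

Let $J=\{\omega:f(\{\omega\})\ge1/\varepsilon\}$. For a set $S$ of records, let $\phi(S)$ be the sum of two terms. The first is $f$ of those outcomes outside $J$ that fit at a load recorded for them in $S$. The second adds, for each record of an item $i$ at load $\lambda$, the amount
$$\sum_{\omega\in J\cap\Omega_i:\ \lambda+c(\omega)\le B}p_\omega f(\{\omega\})\ \le\ 1.$$
The function $\phi$ is monotone and submodular. If a policy collects the set $O$, then $\mathbb E\phi=\mathbb E\psi$, where
$$\psi=f(O\setminus J)+\sum_{\omega\in O\cap J}f(\{\omega\})\ \ge\ f(O).$$

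Let $V$ be the largest value of $\mathbb E\psi$ over all policies. The continuation of a policy from any history is itself a policy. Hence it collects an outcome of $J$ with probability at most $\varepsilon$, and adds at most $V$ to $\phi$ or $\psi$ in expectation.

Let $O'$ be the set collected before the first collected outcome of $J$, or $O$ if there is none. Then $\psi-f(O)$ is at most $f(O')\,1[O\cap J\ne\emptyset]$ plus the increase of $\psi$ after that outcome. Each increment of $f(O')$ is followed by a collected outcome of $J$ with conditional probability at most $\varepsilon$. Therefore
$$\mathbb E\psi\le\mathbb Ef(O)+\varepsilon+\varepsilon V.$$
This gives $V\le2$, and then $\mathbb Ef(O)\le\mathbb E\phi\le\mathbb Ef(O)+3\varepsilon$ for every policy.

One trial raises $\phi$ by at most $1/\varepsilon+1$, and $\phi$ exceeds $\varepsilon^{-2}$ with probability at most $2\varepsilon^2$. Conditioning on the first trial at which this happens gives
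$$\mathbb E(\phi-\varepsilon^{-2})^+\le2\varepsilon^2(1/\varepsilon+1+V)\le4\varepsilon.$$
So $g=\min\{1,\varepsilon^2\phi\}$ defines a bounded instance with $\varepsilon^{-2}\mathsf{OPT}_g\ge\mathsf{OPT}-4\varepsilon$. Apply Theorem 2.5 with accuracy $\varepsilon^3$. The resulting policy has
$$\mathbb Ef(O)\ge\varepsilon^{-2}\,\mathbb Eg-3\varepsilon\ge(1-1/e)\mathsf{OPT}-O(\varepsilon).\qquad\square$$

The last reduction is a mean-preserving discretization of costs, as in [BGK11, LY13].

**Lemma B.2.** *For arbitrary $B$, a policy of value $(1-1/e-O(\varepsilon))\mathsf{OPT}$ with budget $(1+3\varepsilon)B$ can be computed in polynomial time.*

**Proof.** Scale each coordinate so that its budget is $k=3d/\varepsilon^3$. After each trial, round every cost coordinate independently to an adjacent integer, preserving its mean. Regard the rounded cost as part of the outcome, and let $f$ ignore it. Give this new instance the budget $K=(1+\varepsilon)k$ in every coordinate, and call its optimum $\mathsf{OPT}'$.

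Run an optimal original policy in the new instance, and condition on its original outcomes. In each coordinate, the rounded cost of its collected set has mean and variance at most $k$. By Chebyshev's inequality, this set fails to fit with probability at most $d/(\varepsilon^2k)\le\varepsilon$. Thus $\mathsf{OPT}'\ge(1-\varepsilon)\mathsf{OPT}$.

Now run the policy of Lemma B.1 for the new instance on the original items, simulating the rounding. In each coordinate, the total true cost minus the total rounded cost is a martingale with increments of absolute value at most one. The conditional variance of an increment is at most the probability that its rounded cost is positive. A run has at most $K+1$ such trials per coordinate, so the total variance is at most $K+1$. By Kolmogorov's inequality, some coordinate of the martingale reaches $\varepsilon k$ with probability at most $d(K+1)/(\varepsilon k)^2\le\varepsilon$.

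Up to and including the first trial at which this happens, every outcome collected in the new instance has true load at most $K+\varepsilon k+1\le(1+3\varepsilon)k$. The conditional expected gain after that trial is at most $\mathsf{OPT}'$. We therefore lose at most $\varepsilon\,\mathsf{OPT}'$. $\square$

Rescaling $\varepsilon$ in Lemmas B.1 and B.2 completes the proof of Theorem 1.1.
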